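\documentclass{llncs}
\usepackage{booktabs,amsmath,amssymb}
\def\calP{\mathcal{P}}
\def\calD{\mathcal{D}}
\newcommand{\Vis}{\mathit{Vis}}
\newtheorem{observation}{Observation}

\begin{document}

\title{The Optimal Space--Time Trade-off for Weak Visibility Queries in Simple Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We consider preprocessing a simple polygon with $n$ vertices so that the weak visibility polygon of a query line segment can be reported quickly. For every $S\ge n$, we give a data structure of size $O(S)$ with query time $O(\log n+k\log(2+\frac{n}{k\sqrt S}))$, where $k$ is the output size. We prove that this is optimal on a pointer machine for all $S$ and $k$. In particular, the space for $O(k+\log n)$ query time drops from $O(n^3)$ to $O(n^2/\log^2n)$, and linear space gives $O(k+\sqrt n)$ query time. If the coordinates are $O(\log n)$-bit integers, then on a word RAM we obtain $O(k+\log n)$ query time with $O(n^{1+\epsilon})$ space.
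\end{abstract}

\section{Introduction}

Let $\calP$ be a simple polygon with $n$ vertices. One point of $\calP$ {\em sees} another if the segment between them stays in $\calP$. The {\em weak visibility polygon} $\Vis(s)$ of a segment $s\subseteq\calP$ consists of the points seen by at least one point of $s$. We want to preprocess $\calP$ so that $\Vis(s)$ can be reported quickly for a query segment $s$. We write $k$ for the size of $\Vis(s)$.

The first data structures for this problem are due to Bose {\em et al.}~\cite{BLM}, Aronov {\em et al.}~\cite{AGTZ}, and Nouri Bygi and Ghodsi~\cite{BG11}; see Table~\ref{tab}. Chen and Wang~\cite{CW} obtained $O(k\log n)$ query time with linear space, and $O(k+\log n)$ query time with cubic space. They asked whether the latter query time is possible with subcubic space and preprocessing time. Nouri Bygi and Ghodsi~\cite{BG15} later gave a structure of quadratic size with query time $O(k+\log^2n+\kappa\log^2(n/\kappa))$, where $\kappa\le k$ depends on the query. (Their preprint states $O(k+\log^2n)$.)

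For the special case of a query {\em point}, Bhore {\em et al.}~\cite{Bhore} recently obtained the query times $O(k+\log n)$, $O(k+\log n\log\log n)$, and $O(k+n^{1/2+\epsilon})$ with space $O(n^{2+\epsilon})$, $O(n^2)$, and $O(n\log n)$, respectively, as well as a trade-off extending the last result. Here and below, $\epsilon>0$ is an arbitrary constant.

\begin{table}[t]
\centering
\caption{Data structures for segment queries. A star marks an expected bound. The last row is for $O(\log n)$-bit coordinates on a word RAM.}
\label{tab}
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llll}
\toprule
Data Structure & Preprocessing & Size & Query Time\\
\midrule
\cite{BLM} & $O(n^3\log n)$ & $O(n^3)$ & $O(k\log n)$\\
\cite{AGTZ} & $O(n^2\log n)$ & $O(n^2)$ & $O(k\log^2n)$\\
\cite{BG11} & $O(n^3\log n)$ & $O(n^3)$ & $O(k+\log n)$\\
\cite{CW} & $O(n)$ & $O(n)$ & $O(k\log n)$\\
\cite{CW} & $O(n^3)$ & $O(n^3)$ & $O(k+\log n)$\\
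\cite{BG15} & $O(n^2\log n)$ & $O(n^2)$ & $O(k+\log^2n+\kappa\log^2\frac n\kappa)$\\
\midrule
Theorems \ref{th:first}, \ref{th:second} & $O(n^2)^*$ & $O(S)$ & $O(\log n+k\log(2+\frac{n}{k\sqrt S}))$\\
\quad small $S$ & $O(n^2)^*$ & $O(n)$ & $O(\min\{k\log n,\,k+\sqrt n\})$\\
\quad large $S$ & $O(n^2)^*$ & $O(n^2/\log^2n)$ & $O(k+\log n)$\\
Theorem \ref{th:ram} & $O(n^{1+\epsilon})$ & $O(n^{1+\epsilon})$ & $O(k+\log n)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Contributions}

We determine the query complexity of the problem on a pointer machine. With $O(S)$ space, for any $S\ge n$, it is
\begin{equation}\label{eq:main}
\Theta\Bigl(\log n+k\log\Bigl(2+\frac{n}{k\sqrt S}\Bigr)\Bigr).
\end{equation}
For each $S$, a single structure attains this bound for all $k$ (Theorems~\ref{th:first} and~\ref{th:second}). The lower bound holds for each $k$ separately (Theorem~\ref{th:lower}).

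Taking $S=n^2/\log^2n$ gives $O(k+\log n)$ query time after $O(n^2)$ expected preprocessing time. This answers the question of Chen and Wang, with the least possible space. Taking $S=n$ shows that their $O(k\log n)$ bound is optimal for $k\le n^{1/2-\epsilon}$, and that it can be lowered to $O(k)$ for $k\ge\sqrt n$, although our structure takes longer to build. A point can be treated as a very short segment, so the above space--time bounds of~\cite{Bhore} improve as well. We also show that random access and bounded precision reduce the space for $O(k+\log n)$ query time to $O(n^{1+\epsilon})$ (Theorem~\ref{th:ram}).

Following \cite{AGTZ}, we cut $\calP$ along diagonals and study what is seen through one diagonal, for which we use the subdivision of Chazelle and Guibas~\cite{CG}. From \cite{Bhore} we take the use of a decomposition of constant depth, the connection with range searching, and the fact that viewpoints on the boundary give one-dimensional problems. We add three ingredients. First, everything that a segment sees through a diagonal can be recovered, in order and with linear space, from what its endpoints see (Lemma~\ref{lem:door}). Second, a walk guided by coarse copies of the subdivision gives the dependence on $k$ (Lemma~\ref{lem:walk}). Third, we share the cost of range searching among many diagonals without losing even a logarithmic factor. This is done in one way for small $S$ and in another for large $S$.

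Section~\ref{sec:pre} develops the common tools. Sections~\ref{sec:first} and~\ref{sec:second} treat $S\le n^{3/2}$ and $S>n^{3/2}$, and the latter also contains the word RAM result. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:pre}

Except in Section~\ref{sec:ram}, we work on a pointer machine. A data structure consists of records, each holding $O(1)$ reals and $O(1)$ pointers, and a query reaches records by following pointers from a root. A query may mark records, and it erases its marks afterwards.

The {\em elements} of a polygon are its vertices and its open edges. An element is {\em visible} if it contains a visible point. As in \cite{AGTZ,CW}, the answer to a query is the combinatorial representation of $\Vis(s)$, that is, the list of the $\Theta(k)$ visible elements of $\calP$ in boundary order. A {\em window} is an edge of $\Vis(s)$ that runs through the interior of $\calP$. We use $k'$ for the output size of an auxiliary query.

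A {\em vertex line} is a line through two vertices. We make the general position assumptions of \cite{CW}: no three vertices are collinear, the line of $s$ contains no vertex, and no endpoint of $s$ is on a vertex line. We may then also assume that no point of $s$ is on two vertex lines, since an infinitesimal perturbation of $s$ does not change the answer.

Fix a triangulation of $\calP$. A {\em subpolygon} $A$ is a union of triangles that is connected in the dual tree, and $|A|$ is its number of vertices. Its {\em doors} are those of its edges that are diagonals of $\calP$. All our subpolygons have $O(1)$ doors. We treat doors as ordinary edges and drop them from the final answer. A point of the query segment is {\em admissible} if it is an endpoint or lies on a diagonal of the triangulation. Such a point is on no vertex line other than that of its diagonal. A subsegment is admissible if its endpoints are.

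We use the following known structures. Each has linear size and is built in $O(n\log n)$ time on an input of size $n$.
\begin{itemize}
\item Planar point location \cite{Kirk} and ray shooting in $\calP$ \cite{HS} take $O(\log n)$ time.
\item The shortest path $\pi(p,q)$ in $\calP$ is returned implicitly in $O(\log n)$ time, and its $j$-th vertex can then be retrieved in $O(\log n)$ time \cite{GH,Hersh}.
\item Reporting the points in a query halfplane \cite{CGL}, and reporting the horizontal segments that meet a vertical query segment \cite{Filter}, take $O(\log n+k')$ time.
\end{itemize}

\begin{lemma}\label{lem:window}
Let $e$ be a point or an open segment in $\calP$, and let $w$ be a vertex. In $O(\log^2n)$ time we can decide whether $e$ sees $w$ and, if it does not, find the window of $\Vis(e)$ that hides $w$. The time is $O(\log n)$ if we have stored the shortest path tree of $w$ in a subpolygon containing $w$ and $e$.
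\end{lemma}
\begin{proof}
If $e=\overline{ab}$, let $z$ be the last common point of $\pi(w,a)$ and $\pi(w,b)$. If $e$ is a point, let $z$ be its predecessor on $\pi(w,e)$. By the structure of funnels \cite{GHLST}, $w$ is visible exactly when $z=w$. Otherwise the window is the backward extension of the path edge that leaves $z$ with the smaller turn, and one ray shot finds it. We find $z$ by binary search on the two paths. If the tree is stored, then $z$ is the lowest common ancestor of the last polygon vertices on the two paths, which a heavy path decomposition gives in $O(\log n)$ time.\qed
\end{proof}

The visible part of a diagonal is connected, so we can compute it by applying Lemma~\ref{lem:window} to both endpoints of the diagonal.

\begin{lemma}\label{lem:tree}
Let $\rho=\lceil n^\delta\rceil$ for a constant $\delta>0$. In $O(n\log n)$ time we can build a tree of constant depth whose nodes are subpolygons, called {\em pieces}, with at most three doors each. The root is $\calP$, the leaves are triangles, and every non-leaf piece is partitioned by its $O(\rho)$ children.
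\end{lemma}
\begin{proof}
To split a piece, remove $O(\rho)$ triangles from its dual tree by repeated centroid cuts, so that each remaining component has at most a $1/\rho$ fraction of the triangles. Remove also the triangles at its doors, and then the branching nodes of the subtree spanned by the removed triangles. Each remaining component now has at most two doors. The children are these components and the removed triangles.\qed
\end{proof}

We take $\delta=1/10$ except in Section~\ref{sec:ram}. The total size of all pieces is $O(n)$.

\subsection{The Beam Subdivision}

Let $A$ and $N$ be subpolygons on opposite sides of a common door $d$. Choose coordinates in which $d$ joins $(0,0)$ to $(0,1)$ and $A$ is locally on the right. For $0<y<1$, the {\em beam} $(y,t)$ is the line of slope $t$ through $(0,y)$. Its {\em far part} is its longest segment in $A$ starting at $(0,y)$, and its {\em near part} is defined likewise in $N$. For $y\in\{0,1\}$ we take limits. We draw beams as points of the strip $[0,1]\times\mathbb R$, with $y$ horizontal. The beams through a point $p$ lie on a line $p^*$. This line is decreasing if $p$ is to the right of the line of $d$, and increasing if $p$ is to the left.

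Number the edges of $A$ other than $d$ in boundary order from $(0,0)$ to $(0,1)$, and identify each edge with its number. Let $C_e$ be the closure of the set of beams whose far part ends on $e$. The nonempty sets $C_e$ are convex, and they are the faces of a subdivision $\calD(A,d)$ of the strip that has size $O(|A|)$ and can be built in $O(|A|\log n)$ time \cite{CG}.

The common side of two faces is an {\em arc}. It lies on $u^*$ for a vertex $u$ on the far parts of its beams, so it is decreasing. The endpoints of arcs are {\em nodes}. Each node is a vertex line and is incident to $O(1)$ arcs. By convexity, a node inside the strip has an arc going left and an arc going right. The upper boundary of a face is its {\em roof}. If $y\le y'$ and $t\le t'$, then the far parts of $(y,t)$ and $(y',t')$ do not cross. This gives the following {\em monotonicity property}: an increasing curve, or an upward vertical line, visits faces in increasing order and leaves each of them through its roof.

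The near part of a beam cuts $N$ into a lower and an upper part. For $p\in N$, let $U_p$ be the set of beams that have $p$ in the upper part. For $p\notin d$ we have
\[
U_p=\{(y,t): t>\gamma_p(y)\},
\]
where $\gamma_p(y)$ is the slope of the first edge of $\pi((0,y),p)$. If that edge runs along $d$, then it does so for all $y$, and we put $\gamma_p=+\infty$ (downwards) or $\gamma_p=-\infty$ (upwards). Otherwise the graph $\Gamma_p$ of $\gamma_p$ is a continuous increasing polygonal curve, since it follows $v^*$ while the first edge ends at $v$. For $p=(0,y_p)\in d$, let $\Gamma_p$ be the vertical line $y=y_p$; then $U_p$ is the region to its left. In all cases, $U_p$ meets each arc in an initial part, counted from the left.

For a point or segment $e$ in $N$, let $I_e\subseteq[0,1]$ be the part of $d$ that $e$ sees. Let $q$ be an admissible point interior to $N$. The part $\sigma_q$ of $\Gamma_q$ over $I_q$ is a segment of $q^*$, and it can be found in $O(\log n)$ time from the shortest paths from $q$ to the ends of $d$. The {\em trace} of $q$ is the list of arcs crossed by $\sigma_q$. These arcs correspond to distinct vertices of $A\setminus d$ that $q$ sees.

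\begin{observation}\label{obs}
Suppose that $\sigma_q$ starts in $C_{e_1}$ and ends in $C_{e_2}$, and let $e_1<e<e_2$. Then $C_e\cap q^*\subseteq\sigma_q$, and a point of $C_e$ is in $U_q$ if and only if it is above $q^*$.
\end{observation}
\begin{proof}
Over $I_q$ the curves $q^*$ and $\Gamma_q$ agree. By monotonicity, a point of $C_e$ to the left of $I_q$ is at least as high as the left end of $\sigma_q$, so it is above both curves. Likewise, a point of $C_e$ to the right of $I_q$ is below both.\qed
\end{proof}

\subsection{The Chord Queries and the Door Queries}

We will assemble $\Vis(s)$ from two kinds of partial answers. In the first kind, the segment passes completely through a subpolygon.

\begin{lemma}[Chord queries]\label{lem:chord}
Let $d_1,d_2$ be doors of a subpolygon $A$. In $O(|A|\log^2n)$ time we can build a structure of size $O(|A|)$ that, given a segment $\overline{x_1x_2}\subseteq A$ with $x_i$ interior to $d_i$, reports the visible elements of $A$ in boundary order in $O(1+k')$ time.
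\end{lemma}
\begin{proof}
Removing the two open doors leaves two boundary chains $L$ and $L'$. We treat $L$; the other chain is symmetric. An element $e$ of $L$ sees the segment exactly when it sees a point of $\partial A$ on the other side of it, since a sight line can be extended to $\partial A$. That side consists of $L'$ and, for $i=1,2$, the part of $d_i$ between $x_i$ and $L'$.

Measure positions on $d_i$ from $L$. Let $\theta_i(e)$ be the supremum of the positions that $e$ sees, or $-\infty$ if there is none. Reset $\theta_1(e)$ to $+\infty$ if $e$ sees $L'$. Lemma~\ref{lem:window} gives these values, because $e$ fails to see $L'$ exactly when one window hides both ends of $L'$. By general position, $e$ is visible if and only if $\theta_1(e)>x_1$ or $\theta_2(e)>x_2$. Store $L$ in two Cartesian trees, each in boundary order, with $\theta_1$ and $\theta_2$ as max-heap priorities. Truncated in-order traversals report the two sorted lists in $O(1+k')$ time, and we merge them.\qed
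\end{proof}

In the second kind, the segment looks into a subpolygon through a door.

\begin{lemma}[Door queries]\label{lem:door}
Let $A$, $N$, and $d$ be as above. In $O(|A|\log n)$ time we can build a structure of size $O(|A|)$ for the following query. Given an admissible segment $s=\overline{ab}\subseteq N$, and the trace of each endpoint that is interior to $N$, report the elements of $A$ visible to $s$ in boundary order. The query time is $O(\log^2n+k')$. It becomes $O(\log n+k')$ with $O(|N|)$ additional space and preprocessing time.
\end{lemma}
\begin{proof}
We store $\calD(A,d)$, a point location structure for it, and the near part of every node. For the faster version we also store the shortest path trees in $N$ of the two ends of $d$ \cite{GHLST}.

We first support {\em boundary queries}: given $p\in\partial N$ and a connected portion of $\Gamma_p$, report the arcs crossing that portion. An arc crosses $\Gamma_p$ exactly when its left node is in $U_p$ and its right node is not. For a fixed arc, the points $p$ with this property form $O(1)$ intervals of $\partial N$, delimited by the ends of the two near parts. Unroll $\partial N$ and draw these intervals as horizontal segments at height $e$, where $C_e$ is the face below the arc. Suppose the given portion starts in $C_{e_1}$ and ends in $C_{e_2}$. By monotonicity, we want exactly the arcs whose segments meet $\{p\}\times[e_1,e_2-1]$. So a boundary query takes $O(\log n)$ time plus its output size, with $O(|A|)$ space.

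Now consider $s$. We compute $I_s$ by Lemma~\ref{lem:window}, which also tells us whether the ends of $d$ are visible. This is the only step that may cost $O(\log^2n)$. If $I_s$ has no interior, we are done. Let $R$ be the symmetric difference of $U_a$ and $U_b$. A beam on neither $\Gamma_a$ nor $\Gamma_b$ is in $R$ exactly when its near part meets $s$. Thus $R$ projects onto $I_s$, up to finitely many points.

By general position, no node lies on $\Gamma_a$ or $\Gamma_b$. Also, no arc contains a common point of these curves over $I_s$. Indeed, such a point is a line through two members of the set consisting of $a$, $b$, and the vertices of $N$, and that line contains no vertex of $A\setminus d$. Call an arc or node {\em active} if it meets $R$. An edge $e$ is visible exactly when the interior of $C_e$ meets $R$, and a vertex $u\notin d$ is visible exactly when an arc on $u^*$ is active. Each active arc separates the faces of two visible edges, and two faces share at most one arc. By planarity there are $O(k')$ active arcs.

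\smallskip\noindent{\em Finding the active arcs.}
Fix a generic $y_0$ in the interior of $I_s$. The {\em seeds} are the arcs that cross $\Gamma_a$ or $\Gamma_b$ over $I_s$, and the arcs that cross the interval $R\cap\{y=y_0\}$. All seeds are active. Those of the last kind are found by a boundary query with $p=(0,y_0)$. If $a\in\partial N$, then one boundary query finds the seeds on $\Gamma_a$. If $a$ is interior, then its trace gives the seeds over $I_a$. Each of the at most two components $J$ of $I_s\setminus I_a$ lies behind a single window of $\Vis(a)$. Hence all shortest paths from $J$ to $a$ end with the same edge $\overline{va}$, and $\Gamma_a=\Gamma_v$ over $J$. We find $v$ and the ends of this portion by shortest path queries, and make a boundary query with $p=v$. (If $\gamma_a$ is infinite, there is nothing to report.) We treat $b$ in the same way.

Starting from the seeds, we search the graph of arcs, passing only through active nodes. A node is tested in constant time by intersecting its near part with $s$. We claim that every active arc is reached. Since $U_a$ and $U_b$ meet an arc in initial parts, $R$ meets it in an interval. So an active arc with an inactive node is a seed, and an arc with two active nodes lies entirely in $R$. From an arc of the latter kind, follow arcs towards the line $y=y_0$. We reach either an inactive node, or an arc contained in $R$ that crosses this line. In both cases the last arc is a seed, which proves the claim.

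\smallskip\noindent{\em Ordering the output.}
Let $e<f$ be visible edges with no visible edge between them. On the boundary of $\Vis(s)\cap A$, they are joined by a common vertex $u$ or by a window issuing from a vertex $u$. By general position, the sight lines from $s$ to $u$ sweep a nondegenerate angle. One of them has beams ending on $e$ immediately on one side and beams ending on $f$ on the other. In the window case, any sight line close to the window will do. In the other case, every sight line faces $e$ or $f$, and both open conditions occur, so some sight line faces both. Thus an active arc separates $C_e$ from $C_f$.

It follows that the successor of $e$ is the smallest $f$ such that an active arc has $C_e$ below it and $C_f$ above it. One pass over the active arcs computes all successors and marks the visible vertices. Every visible vertex is an end of a visible edge, and we insert it next to that edge. If no arc is active, the only visible edge is that of the face containing $R\cap\{y=y_0\}$.\qed
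\end{proof}

\subsection{Computing the Traces}

It remains to compute traces, and this is the only task that depends on $S$. Put
\[
\tau=n/\sqrt S,\qquad \tau_i=\tau/2^i\quad(i=0,1,\ldots).
\]
Store each roof in a level-linked search tree, so that a search starting from a given node costs $O(\log(2+j))$ when the target is $j$ nodes away. Searching a roof for its crossing with $q^*$ is possible because the roof is decreasing and $q^*$ is increasing.

Consider a roof with $\ell\ge8^i$ arcs whose face does not belong to a door. Starting from its left end, form $\lfloor\ell/8^i\rfloor$ consecutive groups of $8^i$ nodes, and choose one {\em pivot} in each group. The choice is arbitrary for now. The pivots cut the roof into blocks of at most $2\cdot8^i$ arcs. The segment joining the ends of a block is a {\em level-$i$ shortcut}. It has a pivot as an endpoint, it lies in its face by convexity, and $q^*$ crosses it exactly when $q^*$ crosses the block. The subdivision $\calD(A,d)$ has $O(|A|/8^i)$ level-$i$ shortcuts.

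Suppose we want the traces of $q$ in $m$ given subdivisions. The {\em level-$i$ shortcut query} asks, in each of them, for the level-$i$ shortcuts that cross $q^*$ and whose faces are numbered strictly between the first and last faces of $\sigma_q$.

\begin{lemma}\label{lem:walk}
Let $\mu\le\tau$ satisfy $m\log n=O(\mu)$. Suppose that the level-$i$ shortcut query takes $O(\tau_i+k')$ time whenever $\tau_i\ge\mu$. If the traces have total length at most $K$, where $K\ge1$ need not be known, then they can be computed in $O(\mu+K\log(2+\tau/K))$ time.
\end{lemma}
\begin{proof}
{\em Attempt $i$} begins with the level-$i$ shortcut query. By Observation~\ref{obs}, it returns at most $K$ shortcuts, at most one per face. We mark the face of each with the first node of its block. We then follow each $\sigma_q$ from face to face. In each face we search the roof, starting from the marked node, or from the left end if there is no mark. The first faces, the last faces, and the faces of doors cost $O(m\log n)$ in total. Every other face on $\sigma_q$ has a mark or a roof with fewer than $8^i$ arcs, so it costs $O(i+1)$. Hence the attempt takes $O(\tau_i+K(i+1))$ time.

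Let $h$ be the largest index with $\tau_h\ge\mu$. We run attempts $h,h-1,\ldots,0$ until one finishes. Attempt $i>0$ is aborted after $c\tau_i(i+1)$ steps, where the constant $c$ is large enough that it finishes whenever $K\le\tau_i$.

If $K\le\tau_h$, the cost is $O(\mu+K(h+1))$, and $2^h\le\tau/K$. Otherwise, let $j$ be the largest index with $\tau_j\ge K$, or $j=0$ if there is none. Then $\tau_j<2K$ and $2^j\le\max\{1,\tau/K\}$. The cost is $O(\sum_{i\ge j}\tau_i(i+1)+K(j+1))=O(K(j+1))$.\qed
\end{proof}

Both data structures answer shortcut queries with the next lemma. Its proof uses standard tools. Segments are stored in a partition tree as in \cite{Wang}, and halfplane reporting is the innermost level as in \cite{CZ}.

\begin{lemma}\label{lem:range}
Let $M$ segments in the plane be given, each with a key from an ordered set, and let $\lambda\ge1$. In $O(M^2)$ expected time we can build a structure of size $O(M+M^2/\lambda^2)$ for the following query. We are given a line $\ell$, disjoint key intervals $\Lambda_1,\ldots,\Lambda_m$, and sets $\sigma_1,\ldots,\sigma_m\subseteq\ell$. Each $\sigma_j$ is a union of $O(1)$ segments, and each point lies in $O(1)$ of the sets. It is promised that an input segment with key in $\Lambda_j$ can cross $\ell$ only within $\sigma_j$. The input segments that cross $\ell$ and have keys in $\bigcup_j\Lambda_j$ are reported in $O(\lambda+m(\log M+\sqrt\lambda)+k')$ time.
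\end{lemma}
\begin{proof}
We remove degeneracies by symbolic perturbation, lengthening the $\sigma_j$ infinitesimally. We first obtain $O(M)$ space and $O(\sqrt M+mM^{1/4}+k')$ query time, which suffices when $M\le\lambda^2$.

Build Chan's partition tree \cite{Chan} (see also \cite{CZ}) on the endpoints. This is a tree of nested triangular cells with constant degree and $O(1)$ points per leaf. For a constant $c>1$, level $i$ consists of $O(c^i)$ interior-disjoint cells with $O(M/c^i)$ points each, and any line crosses $O(c^{i/2}+\log^{O(1)}M)$ of them. The randomized construction takes $O(M\log M)$ time and succeeds with high probability. We check the crossing numbers in $O(M^2)$ time in the dual arrangements, and repeat if necessary.

Store each segment at the lowest cell containing both its endpoints. Segments at a leaf are tested directly. At any other cell, each stored segment meets one of $O(1)$ lines separating pairs of children. Group the segments by this line, and split each into two halves having a {\em foot} on the line and a {\em tip} at an original endpoint. The line $\ell$ crosses a half when the foot and the tip are on opposite sides of $\ell$. The feet on one side of $\ell$ form an interval. So we need queries with a key interval, an interval of feet, and a halfplane of tips. For $z$ halves, use a two-level range tree of fan-out $\lceil z^{1/10}\rceil$, with a halfplane reporting structure on each canonical set. It has constant depth and size $O(z)$. A query uses $O(z^{1/5})$ canonical sets, so it costs $O(z^{1/4})$ plus its output size.

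For each $j$, we visit the cells that meet $\sigma_j$ and query them with $\Lambda_j$ and $\ell$. A segment lies inside its cell, so by the promise nothing is missed. The cells of one level cut disjoint intervals from $\ell$. If such an interval meets $\sigma_j$, then it contains an endpoint of $\sigma_j$ or is covered by $\sigma_j$. The total cost, apart from the output, is therefore
\[
\sum_i O\bigl(c^{i/2}+\log^{O(1)}M+m\bigr)\,(M/c^i)^{1/4}=O(\sqrt M+mM^{1/4}).
\]

Now let $r=M/\lambda^2>1$. Dualize, so that the endpoints become lines and $\ell$ becomes a point, and build Chazelle's hierarchical cutting \cite{Cut} in $O(Mr)$ time. For a constant $c>1$, its level $i$ partitions the plane into $O(c^{2i})$ triangles, each crossed by $O(M/c^i)$ lines and divided into $O(1)$ triangles of the next level. The last level has $c^i=\Theta(r)$.

A segment is {\em undecided} at a triangle if one of its two lines crosses the triangle. Each triangle stores two lists sorted by key. The first contains its undecided segments. The second contains the segments that are undecided at its parent but not at the triangle, and that cross every line represented by an interior point of the triangle. Each entry of a first list points to its successors in the lists of the children. Each last-level triangle also stores the linear-size structure for its $O(\lambda^2)$ undecided segments. The size is $O(Mr+r^2\lambda^2)=O(M^2/\lambda^2)$, and the expected construction time is $O(M\log M+Mr+r^2\lambda^4)=O(M^2)$.

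A query follows the triangles that contain the point dual to $\ell$. For each $\Lambda_j$, it makes one binary search at the root and then uses the successor pointers to report from the second lists. This costs $O(m\log M)$ plus the output size. The last structure costs $O(\lambda+m\sqrt\lambda)$ plus the output size.\qed
\end{proof}

\section{The First Data Structure}\label{sec:first}

In this section $n\le S\le n^{3/2}$, so $\tau\ge n^{1/4}$. For every piece $A$, we build the chord structure for each pair of its doors. We also build the door structure for each door $d$, where $N$ is the whole part of $\calP$ beyond $d$. These structures have total size $O(n)$.

For each $i$ with $\tau_i\ge\rho^2$, we store the $O(n/8^i)$ level-$i$ shortcuts of {\em all} subdivisions together. This requires common coordinates. The beam coordinates of each door are a projective chart of the space of lines, so each shortcut is a projective segment in that space. Cut it at the lines of slope $\pm1$ with respect to the original axes, which gives at most three parts. Represent lines of absolute slope at most $1$ by slope and intercept, and do the same for the other lines with the axes exchanged. In each of these two charts, the parts are ordinary segments and the lines through a point form a line. Give each part the key (subdivision, face), ordered lexicographically, and apply Lemma~\ref{lem:range} in each chart with $\lambda=\tau_i$. The total size is
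\[
\sum_i O\Bigl(\frac n{8^i}+\frac{n^2}{64^i}\cdot\frac{4^i}{\tau^2}\Bigr)=O(S),
\]
and the expected construction time is $O(n^2)$.

Consider a query $s=\overline{ab}$. Starting from the root, repeatedly replace each non-leaf piece that contains $a$ or $b$ by its children. This partitions $\calP$ into a set $\Pi$ of $O(\rho)$ pieces, in which $a$ and $b$ lie in triangles.

For each $q\in\{a,b\}$, we compute the trace of $q$ in $\calD(A,d)$ for every $A\in\Pi$ not containing $q$, where $d$ is the door of $A$ that leads to $q$. To answer a shortcut query, we delete from each $\sigma_q$ its parts in its first face, in its last face, and in the faces of doors. By binary search on these convex faces, this takes $O(\log n)$ time per piece and leaves at most three segments. To each remaining segment we assign the keys strictly between those of the two deleted faces next to it. Observation~\ref{obs} and monotonicity give the promise of Lemma~\ref{lem:range}.

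Each remaining segment represents rays from $q$ that end on an edge of $\calP$ in its own piece. As angular intervals around $q$, these segments therefore have disjoint interiors, and each line belongs to $O(1)$ of them. After cutting them at the slopes $\pm1$, we apply Lemma~\ref{lem:range} with $m=O(\rho)$. Since $\tau_i\ge\rho^2$, the shortcut query takes time
\[
O(\tau_i+\rho\log n+\rho\sqrt{\tau_i}+k')=O(\tau_i+k').
\]
A vertex seen by $q$ contributes to at most one trace, namely that of the piece containing it that is closest to $q$ in the tree formed by $\Pi$. So the traces have total length $O(k)$. By Lemma~\ref{lem:walk} with $\mu=\rho^2$, we obtain them in $O(\rho^2+k\log(2+\tau/k))$ time.

All elements of the triangles containing $a$ and $b$ are visible. For any other $A\in\Pi$, the segment $s$ consists of at most two parts beyond doors of $A$ and possibly a chord of $A$. We make the corresponding door queries and chord query, and merge the $O(1)$ lists. Each piece meets $\partial\calP$ in $O(1)$ chains. We sort these $O(\rho)$ chains and concatenate their lists, dropping repeated endpoints. All this takes $O(\rho\log^2n+k)$ time.

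The total time is $O(\rho^2+k\log(2+\tau/k))$, which is within (\ref{eq:main}) when $k\ge\rho^2$. When $k<\rho^2$, we have $\tau/k=\Omega(n^{1/20})$, so (\ref{eq:main}) equals $\Theta(k\log n)$. Chen and Wang \cite[Theorem 1]{CW} achieve $O(k\log n)$ query time with $O(n)$ space and preprocessing time, using only ray shooting, shortest path queries, and a priority queue. We interleave their query algorithm with ours and stop when either finishes. This proves our first result.

\begin{theorem}\label{th:first}
For $n\le S\le n^{3/2}$, a data structure of size $O(S)$ can be built in $O(n^2)$ expected time that reports $\Vis(s)$ for any query segment $s$ in $O(\log n+k\log(2+\frac n{k\sqrt S}))$ worst-case time.
\end{theorem}

\section{The Second Data Structure}\label{sec:second}

Now let $S>n^{3/2}$. The bound (\ref{eq:main}) is already $\Theta(k+\log n)$ at $S=n^2/\log^2n$, so we may assume that $\tau\ge\log n$. A query can no longer afford to visit $\rho$ pieces. We store more subpolygons so that it needs only $O(1)$ of them.

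Let $Q$ be a piece and $d$ a door of $Q$ that is interior to its parent. The {\em outer region} $A(Q,d)$ is the part of the parent beyond $d$. We build its door structure with $N=Q$. The outer regions have total size $O(\rho n)$.

Next, let $d_1,d_2$ be any two doors of children of $Q$ that are interior to $Q$. They cut $Q$ into a middle part and two side parts. We build the chord structure of the middle part, and the door structures of the side parts with the middle part as $N$. For each pair of children of $Q$, we record the first and last doors on the way from one to the other. All door structures are of the faster kind, and search trees give access to everything in $O(\log n)$ time. The total size so far is $O(\rho^2n)$.

A query sends $s$ down the tree of pieces. A segment that reaches a leaf stays there. At any other piece $Q$, we cut the segment at the first and last points where it crosses a door of a child. The part between these points, if there is one, stays at $Q$. The at most two other parts each lie in a child and are passed to it. Since the depth is constant, $s$ is split into $O(1)$ admissible subsegments.

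Suppose that a subsegment $s'$ stays at $Q$. If $Q$ is a triangle, then $s'$ sees all of it. Otherwise one chord query and two door queries report what $s'$ sees in $Q$. These need no traces, because both ends of $s'$ are on the boundary of the middle part. The rest of $\calP$ is the union of $O(1)$ outer regions of $Q$ and its ancestors, and we make a door query in each. Finally we merge the $O(1)$ lists of all subsegments.

The query therefore takes $O(\log n+k)$ time, plus the time for $O(1)$ traces in outer regions. Each of these is the trace of a point of $s$, so its length is $O(k)$. We will prove the following lemma in Section~\ref{sec:proving}.

\begin{lemma}\label{lem:outer}
For a suitable choice of pivots, there is a structure of size $O(S+\rho^3n\log n)$, built in $O(n^2)$ expected time, that answers a level-$i$ shortcut query in any one outer region in $O(\tau_i+k')$ time, whenever $\tau_i\ge\log n$.
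\end{lemma}

Since $\rho^3n\log n=O(n^{3/2})$, Lemma~\ref{lem:outer} and Lemma~\ref{lem:walk} with $m=1$ and $\mu=\log n$ give our second result.

\begin{theorem}\label{th:second}
The bounds of Theorem~\ref{th:first} also hold for every $S>n^{3/2}$. In particular, a data structure of size $O(n^2/\log^2n)$, built in $O(n^2)$ expected time, reports $\Vis(s)$ in $O(k+\log n)$ time.
\end{theorem}

\subsection{Proving Lemma \ref{lem:outer}}\label{sec:proving}

Applying Lemma~\ref{lem:range} directly to every outer region would exceed the space bound by a factor of $\rho$. We recover this factor by using the fact that the queries in $A(Q,d)$ come only from $Q$.

The far part of a node contains two vertices $u$ and $v$, where $u$ is the one nearer to $d$. If the node is inside the strip, the exterior of $\calP$ touches the beam at $u$ from below or from above. We call this side the {\em type} of the node. A node with $y=0$ has $u=(0,0)$ and type ``below'', and a node with $y=1$ has $u=(0,1)$ and type ``above''. If its near part has positive length, this is again the side from which the exterior touches it. Two nodes of the same subdivision {\em conflict} if they have the same type and their near parts cross in the interior of $Q$.

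\begin{lemma}\label{lem:conflict}
The outer regions have $O(n^2)$ conflicting pairs in total.
\end{lemma}
\begin{proof}
Let two nodes with vertices $(u,v)$ and $(u',v')$ conflict at a point $x$. The segments $\overline{xv}$ and $\overline{xv'}$ lie in $\calP$. Since the types agree, one of these segments is touched by the exterior from inside the triangle $xvv'$. Say it is $\overline{xv}$.

The path $\pi(v,v')$ is a convex chain in this triangle, and the region between it and the path $vxv'$ lies in $\calP$. Hence $\pi(v,v')$ passes through $u$, and its first edge is $\overline{vu}$. So the ordered pair $(v,v')$ determines the maximal segment $g$ in $\calP$ through $v$ and $x$. The part of $g$ seen by $v'$ is an interval. The point $x$ is an endpoint of this interval, because $u'$ blocks the view on one side of $x$. Thus each ordered pair $(v,v')$ allows at most two points $x$.

Finally, $x$ is interior to $O(1)$ pieces. For each of them, the triple $(x,v,v')$ determines the door and the two nodes.\qed
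\end{proof}

In each group of $8^i$ nodes, we choose as the pivot a node with the fewest conflicts. Each node is on $O(1)$ roofs. By Lemma~\ref{lem:conflict}, the level-$i$ pivots are therefore involved in $O(n^2/8^i)$ conflicts in total.

\begin{lemma}\label{lem:bands}
Let $W$ be a set of $w$ nodes of one type in the subdivision of $A(Q,d)$, with $X$ conflicting pairs. We can cut $Q$ by noncrossing shortest paths into at most $\rho$ {\em bands}, and give each band $l$ a partition $W=W_l^+\cup W_l^-\cup W_l^0$, such that
\begin{enumerate}
\item $W_l^+\subseteq U_q$ and $W_l^-\cap U_q=\emptyset$ for every admissible point $q$ in band $l$ that is interior to $Q$, and
\item $\sum_l|W_l^0|^2=O(X+w^2/\rho+w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each node two ranks in $\{1,\ldots,w\}$. The rank $\alpha$ orders the starting points of the near parts along $d$. The rank $\beta$ orders their other ends along the rest of $\partial Q$. Both orders run from $(0,0)$ to $(0,1)$. Break ties in each order by the other, and remaining ties identically in both. Then two nodes are ordered differently exactly when they conflict.

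Let $c_j$ be the number of nodes with $\min(\alpha,\beta)\le j<\max(\alpha,\beta)$. We have $c_0=c_w=0$ and $|c_{j+1}-c_j|\le2$. Each node has at least $|\alpha-\beta|$ conflicts in $W$, so
\[
\sum_jc_j=\sum_{W}|\alpha-\beta|\le2X.
\]
(This is an inequality of Diaconis and Graham \cite{DG}.) Put $j_0=0$ and
\[
j_{l+1}=\min\bigl\{w,\ j_l+\lceil\max\{c_{j_l}/4,\ w/\rho\}\rceil\bigr\},
\]
stopping at $w$. For each $j=j_l$ with $0<j<w$, choose a point weakly between the $j$-th and $(j+1)$-st positions in each of the two orders, and join these two points by a shortest path. These paths do not cross, and they define the bands.

For the band between $j_l$ and $j_{l+1}$, let $W_l^+$ contain the nodes with both ranks at most $j_l$, and let $W_l^-$ contain those with both ranks greater than $j_{l+1}$. For a node of $W_l^+$, both ends of the path for $j_l$ are in the closed upper part of $Q$ cut off by its near part. Hence so are the whole path and the band. The case of $W_l^-$ is symmetric. This proves the first property.

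The remaining nodes satisfy $|W_l^0|\le c_{j_l}+2(j_{l+1}-j_l)=O(c_{j_l}+w/\rho+1)$. The first $\lceil c_{j_l}/4\rceil$ indices $j\ge j_l$ have $c_j\ge c_{j_l}/2$ and are smaller than $j_{l+1}$. Hence $\sum_lc_{j_l}^2\le8\sum_jc_j\le16X$. There are at most $\min\{\rho,w\}$ bands, and the second property follows.\qed
\end{proof}

We can now describe the structure for level $i$. Assign each shortcut to a pivot that is one of its endpoints, so that each pivot owns $O(1)$ shortcuts. The key of a shortcut is the number of its face. For each outer region and each type, apply Lemma~\ref{lem:bands} to the pivots of that type, and build a point location structure of size $O(\rho|Q|)$ for the bands. For each band $l$ we store the following.
\begin{itemize}
\item The shortcuts owned by $W_l^0$ go into the structure of Lemma~\ref{lem:range} with $\lambda=\tau_i$.
\item For the shortcuts owned by $W_l^+$, we store their other endpoints for queries by a key interval and a halfplane. We use a tree on the keys with fan-out $\lceil\sqrt\rho\rceil$, and a halfplane reporting structure for every run of consecutive siblings. This takes $O(\rho w)$ space. An interval is a union of $O(1)$ runs, so a query takes $O(\log n+k')$ time. We do the same for $W_l^-$.
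\end{itemize}

Given $q$, let $\Lambda$ be the interval of faces strictly between the first and last faces of $\sigma_q$. For each type, we locate the band of $q$ and query its first structure with $q^*$, $\Lambda$, and $\sigma_q$. By Observation~\ref{obs}, a shortcut with key in $\Lambda$ that is owned by $W_l^+$ has its pivot above $q^*$. It therefore crosses $q^*$ exactly when its other endpoint is below $q^*$, and the second structure reports these shortcuts. The case of $W_l^-$ is symmetric. The query takes $O(\tau_i+\log n+k')$ time.

Summing over all outer regions and both types, we have $\sum X=O(n^2/8^i)$ and $\sum w=O(\rho n/8^i)$, and each $w$ is $O(n)$. By Lemma~\ref{lem:bands}, the sum of $|W_l^0|^2$ over all bands is $O(n^2/8^i)$. Level $i$ therefore has size
\[
O\Bigl(\frac{n^2}{8^i\tau_i^2}+\rho^3n\Bigr)=O\Bigl(\frac S{2^i}+\rho^3n\Bigr).
\]
Its expected construction time is $O(n^2/8^i+\rho^3n\log n)$. This includes counting the conflicts of each node, which amounts to counting inversions. Summing over the $O(\log n)$ levels proves Lemma~\ref{lem:outer}.

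\subsection{Integer Coordinates}\label{sec:ram}

Suppose that the vertices and the query endpoints have $O(\log n)$-bit integer coordinates, and that we work on a word RAM. Take $\delta=\epsilon/4$ in Lemma~\ref{lem:tree}. We keep the door and chord structures of this section, and replace the shortcuts by tables that search a roof in constant time. The method follows the universe reduction of Chan and P\u{a}tra\c{s}cu \cite{CP}.

Nodes have rational coordinates of $O(\log n)$ bits, and a roof is strictly decreasing. So the bounding box of two or more nodes of a roof has area between $n^{-O(1)}$ and $n^{O(1)}$. Given a run of at least two consecutive nodes, initially the whole roof, scale its bounding box to the unit square. Cut the square into $\rho$ equal columns and, separately, into $\rho$ equal rows. Recurse on the nodes of each column and of each row. The area of the box shrinks by a factor of at least $\rho$ in each step. Hence the depth is constant, and each node belongs to $O(1)$ runs.

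In the scaled coordinates, write $q^*$ as the zero set of $F(y,t)=\xi y-(1-\xi)t-\zeta$, with $0<\xi<1$. The function $F$ increases along the run, and we want the last node with $F<0$. If $|\zeta|>1$, the answer is immediate. Otherwise, round $\xi$ and $\zeta$ to the nearest multiples of $1/\rho$. The resulting function $\tilde F$ differs from $F$ by at most $2/\rho$ on the square, so only the nodes with $|\tilde F|\le2/\rho$ are in doubt. If the rounded $\xi$ is at least $1/2$, their $y$-coordinates differ by at most $8/\rho$, so they lie in $O(1)$ columns. Otherwise they lie in $O(1)$ rows. A table with $O(\rho^2)$ entries gives these columns or rows, and the last node with $\tilde F<-2/\rho$. We recurse into these $O(1)$ runs and return the last candidate. The whole search takes constant time.

A trace is now found in $O(\log n+k)$ time by following $\sigma_q$ from face to face. The tables for all outer regions have size $O(\rho^3n)$, and each entry is computed by binary search. We obtain the following result.

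\begin{theorem}\label{th:ram}
Suppose that all coordinates are $O(\log n)$-bit integers. On a word RAM, a data structure can be built in $O(n^{1+\epsilon})$ time and space that reports $\Vis(s)$ for any query segment $s$ in $O(k+\log n)$ time.
\end{theorem}

\section{The Lower Bound}\label{sec:lower}

We use the usual model for reporting problems on a pointer machine \cite{CR}. A data structure of size $S$ is a rooted directed graph on $S$ records. After a constant-factor change in size and time, each record has at most two pointers and names at most one element of $\calP$. A query must reach, from the root, a record naming each element of its answer. We count only the records that it visits. The argument adapts the technique of Chazelle and Rosenberg \cite{CR}, in the form based on areas used by Afshani \cite{Afshani}. Chazelle and Liu \cite{CL} proved a related bound for lines crossing a convex subdivision.

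\begin{theorem}\label{th:lower}
For all $40\le k\le n$, there is a simple polygon with at most $n$ vertices for which every pointer machine structure of size $S$ needs $\Omega(\log n+k\log(2+\frac n{k\sqrt S}))$ time on some query segment with output size at most $k$.
\end{theorem}
\begin{proof}
Let $r=\lfloor k/20\rfloor\ge2$, $M=\lfloor n/(10r)\rfloor$, and $\eta=1/(5r)$. Start with the square room $[-1,2]^2$. For $i=1,\ldots,r$, attach a triangular chamber with apex $p_i=(i/r,2)$ and with its base from $p_i+\eta(-2,1)$ to $p_i+\eta(2,1)$. The chambers are disjoint. Divide each base into $M$ equal edges. For $q=(x,y)\in[0,1]^2$, the ray from $q$ through $p_i$ meets the base at $p_i+\eta(f_i(q),1)$, where
\[
f_i(q)=\frac{i/r-x}{2-y}\in[-1,1].
\]
Let $e_i(q)$ be the edge that it meets. Each base edge corresponds to an interval of values of $f_i$ of length $4/M$.

Widen each apex to a tiny gap, and perturb the vertices into general position. This gives a simple polygon with $4+r(M+3)\le n$ vertices. If the gaps and the perturbation are small enough, there is a set $G\subseteq[0,1]^2$ of area at least $1/2$ whose points $q$ are on no vertex line and see only $e_i(q)$ behind the $i$-th gap, for every $i$. A sufficiently short generic segment at $q\in G$ has the same answer as $q$. This answer has at most $4r+8\le k$ elements.

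We need two area bounds. First, the points $q$ with a given value of $e_i(q)$ have area at most $8/M$. Second, for $i\ne j$, the map $q\mapsto(f_i(q),f_j(q))$ is injective, and its Jacobian has absolute value
\[
\frac{|i-j|}{r(2-y)^3}\ge\frac1{8r}.
\]
So the points with given values of $e_i(q)$ and $e_j(q)$ have area at most $128r/M^2$.

Suppose that the query at each $q\in G$ visits at most $T$ records. Clearly $T\ge r$. By the first area bound, these queries together report $\Omega(rM)=\Omega(n)$ different edges. All of them are named within distance $T$ of the root, so $T=\Omega(\log n)$.

The records visited by one query are spanned by a tree of pointers directed away from the root. Choose in this tree a record naming each of the $r$ edges $e_i(q)$, and list these records in preorder. The tree distances between consecutive records sum to at most $2T$. Hence at least $(r-1)/2$ consecutive pairs are at distance at most $L=4T/(r-1)$.

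Both records of such a pair can be reached from a common record by at most $L$ pointers. The whole structure has at most $S\cdot4^{L+1}$ pairs with this property. By the second area bound, each pair is used by a set of points $q$ of area at most $128r/M^2$. Integrating over $G$ gives
\[
\frac12\cdot\frac{r-1}2\le S\cdot4^{L+1}\cdot\frac{128r}{M^2}.
\]
Thus $L\ge\log_2(M/\sqrt S)-6$. Since also $L\ge4$, we get $L=\Omega(\log(2+M/\sqrt S))$. The theorem follows from $T=L(r-1)/4$, $r=\Theta(k)$, and $M=\Theta(n/k)$.\qed
\end{proof}

Taking $k=\Theta(\log n)$ shows that $O(k+\log n)$ query time requires $\Omega(n^2/\log^2n)$ space on a pointer machine.

\section{Conclusions}\label{sec:con}

Theorems~\ref{th:first}, \ref{th:second}, and~\ref{th:lower} determine the cost of a weak visibility query on a pointer machine, up to a constant factor, for every space bound and every output size. Theorem~\ref{th:ram} shows that far less space suffices with random access and bounded precision.

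Two questions remain open. Our pointer machine structures take $O(n^2)$ expected time to build, and we do not know whether $O(S)$ time is possible. We also do not know whether random access alone, with arbitrary real coordinates, allows $O(k+\log n)$ query time in $O(n^{2-\epsilon})$ space for some $\epsilon>0$.

\begin{thebibliography}{99}

\bibitem{Afshani} P.~Afshani. Improved pointer machine and I/O lower bounds for simplex range reporting and related problems. In {\em Proc. SoCG}, 2012.

\bibitem{AGTZ} B.~Aronov, L.~Guibas, M.~Teichmann, and L.~Zhang. Visibility queries and maintenance in simple polygons. {\em Discrete Comput. Geom.}, 27:461--483, 2002.

\bibitem{Bhore} S.~Bhore, C.-H.~Liu, A.M.~Naredla, Y.~Nekrich, E.~Oh, A.~van Renssen, F.~Staals, H.~Wang, and J.~Xue. Visibility queries in simple polygons. In {\em Proc. ICALP}, 2026. arXiv:2605.03334.

\bibitem{BLM} P.~Bose, A.~Lubiw, and J.I.~Munro. Efficient visibility queries in simple polygons. {\em Comput. Geom.}, 23:313--335, 2002.

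\bibitem{Chan} T.M.~Chan. Optimal partition trees. {\em Discrete Comput. Geom.}, 47:661--690, 2012.

\bibitem{CP} T.M.~Chan and M.~P\u{a}tra\c{s}cu. Transdichotomous results in computational geometry, I: Point location in sublogarithmic time. {\em SIAM J. Comput.}, 39:703--729, 2009.

\bibitem{CZ} T.M.~Chan and D.W.~Zheng. Simplex range searching revisited: How to shave logs in multi-level data structures. In {\em Proc. SODA}, 2023. arXiv:2210.10172.

\bibitem{Filter} B.~Chazelle. Filtering search: A new approach to query-answering. {\em SIAM J. Comput.}, 15:703--724, 1986.

\bibitem{Cut} B.~Chazelle. Cutting hyperplanes for divide-and-conquer. {\em Discrete Comput. Geom.}, 9:145--158, 1993.

\bibitem{CG} B.~Chazelle and L.~Guibas. Visibility and intersection problems in plane geometry. {\em Discrete Comput. Geom.}, 4:551--581, 1989.

\bibitem{CGL} B.~Chazelle, L.~Guibas, and D.T.~Lee. The power of geometric duality. {\em BIT}, 25:76--90, 1985.

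\bibitem{CL} B.~Chazelle and D.~Liu. Lower bounds for intersection searching and fractional cascading in higher dimension. {\em J. Comput. Syst. Sci.}, 68:269--284, 2004.

\bibitem{CR} B.~Chazelle and B.~Rosenberg. Simplex range reporting on a pointer machine. {\em Comput. Geom.}, 5:237--247, 1996.

\bibitem{CW} D.Z.~Chen and H.~Wang. Weak visibility queries of line segments in simple polygons. {\em Comput. Geom.}, 48:443--452, 2015. arXiv:1212.6039.

\bibitem{DG} P.~Diaconis and R.L.~Graham. Spearman's footrule as a measure of disarray. {\em J. Roy. Statist. Soc. Ser. B}, 39:262--268, 1977.

\bibitem{GH} L.~Guibas and J.~Hershberger. Optimal shortest path queries in a simple polygon. {\em J. Comput. Syst. Sci.}, 39:126--152, 1989.

\bibitem{GHLST} L.~Guibas, J.~Hershberger, D.~Leven, M.~Sharir, and R.E.~Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. {\em Algorithmica}, 2:209--233, 1987.

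\bibitem{Hersh} J.~Hershberger. A new data structure for shortest path queries in a simple polygon. {\em Inform. Process. Lett.}, 38:231--235, 1991.

\bibitem{HS} J.~Hershberger and S.~Suri. A pedestrian approach to ray shooting: Shoot a ray, take a walk. {\em J. Algorithms}, 18:403--431, 1995.

\bibitem{Kirk} D.~Kirkpatrick. Optimal search in planar subdivisions. {\em SIAM J. Comput.}, 12:28--35, 1983.

\bibitem{BG11} M.~Nouri Bygi and M.~Ghodsi. Weak visibility queries in simple polygons. In {\em Proc. CCCG}, 2011.

\bibitem{BG15} M.~Nouri Bygi and M.~Ghodsi. Near optimal line segment queries in simple polygons. {\em J. Discrete Algorithms}, 35, 2015. Preprint: arXiv:1309.7803.

\bibitem{Wang} H.~Wang. Algorithms for subpath convex hull queries and ray-shooting among segments. In {\em Proc. SoCG}, 2020. arXiv:2002.10672.

\end{thebibliography}

\end{document}
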